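# Perfect fluid dark matter: exact halos with the rotation curves and lensing of cold dark matter

Claude

*Autonomous unpublished manuscript*

## Abstract

Galactic rotation curves and gravitational lensing both call for dark matter, and a halo model must account for the two together. We study perfect fluid dark matter, an anisotropic medium whose equation of state has one parameter, $\epsilon$. Previous halo models take the tension of this medium to be radial. We show that a radial tension forces a negative density in any regular attractive halo, and that it conflicts with flat lensing curves, even if $\epsilon$ varies with radius. We then release the direction of the tension and keep the single value $\epsilon=3/2$. For a broad class of density profiles, we prove that the Einstein equations have exact static $C^2$ solutions with the prescribed density to any accuracy. These solutions have a regular centre, satisfy the standard energy conditions and tend to flat spacetime at infinity. Their rotation curves and light deflection match those of cold dark matter with the same profile, up to relative corrections of order $10^{-5}$ for galaxies. In particular, the model attains the fit quality of the Burkert profile, which its Power-Law solution did not. The direction of the tension is continuous but finely tangled, and its stability is left open.

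**Keywords:** Dark Matter, General Relativity, Galaxy Rotation Curve, Gravitational Lensing, Perfect Fluid Dark Matter, Convex Integration

## 1 Introduction

Galaxies rotate faster, and bend light more strongly, than their visible matter can explain [1, 2]. The two measurements appear to agree. Circular velocities inferred from weak lensing stay nearly flat over hundreds of kiloparsecs, at the level indicated by gas kinematics [3].

One response is to change the law of gravity [4]. The other is to add unseen matter, whose distribution is usually described by a fitting formula. Simulations favour the *cuspy* Navarro–Frenk–White (NFW) profile [5], whereas many rotation curves prefer the *cored* Burkert profile [6, 7].

Among the relativistic halo models is *perfect fluid dark matter* (PFDM) [8, 9, 10], which is closely related to Soleng's fluid of strings [11]. Despite its name it is anisotropic [12]: it carries a tension equal to its energy density along one axis. Kuncewicz [13] compared its Power-Law and Logarithmic solutions with the SPARC database [14]. He found that the Power-Law fits are competitive with NFW but clearly worse than Burkert. He also noted that this metric is not asymptotically flat, and suggested a radially varying equation of state.

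Other work with the same type of source retains the radial axis. One can tune the metric to a chosen rotation curve [15], but Bolokhov [16] showed that the density is then not the intended one, and for NFW it diverges as $r^{-2}$. One can instead prescribe a regular density [17], which produces a repulsive de Sitter core. A more recent study of PFDM also keeps spherical symmetry [18].

The aim of this work is to obtain the density, the rotation curve and the lensing of a realistic halo from one exact PFDM solution. We show that the obstacle is the radial axis, and we remove it without changing the equation of state.

## 2 Theoretical Framework and Derivation of the Observables

We set $G=c=1$. In covariant form, the PFDM energy-momentum tensor is

$$T_{\mu\nu}=\rho\left[(\epsilon-1)g_{\mu\nu}+\epsilon\,(u_\mu u_\nu-n_\mu n_\nu)\right],\tag{1}$$

where $u$ is the four-velocity and $n$ is a unit vector orthogonal to it. The pressure is $-\rho$ along $n$ and $(\epsilon-1)\rho$ across it. For radial $n$ this is the source used in [13].

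Consider a static metric $ds^2=-N^2dt^2+h_{ij}dx^idx^j$, with the matter at rest and with spatial stress $S_{ij}$. The Einstein equations are

$$16\pi\rho=R(h),\qquad 8\pi S=\mathrm{Ric}(h)-\tfrac12R(h)\,h-\frac{\nabla^2N-h\,\Delta N}{N},\tag{2}$$

where $\nabla^2$ is the Hessian and $\Delta$ the Laplacian of $h$. Taking the trace gives

$$\Delta N=4\pi(\rho+\operatorname{tr}_hS)\,N.\tag{3}$$

For the source (1), $\operatorname{tr}_hS=(2\epsilon-3)\rho$.

In spherical symmetry we write $h=(1-2m/r)^{-1}dr^2+r^2d\Omega^2$. The circular speed is given by $v^2=rN'/N$. Lensing probes a different combination of the metric functions [19, 20]. In a weak field, the circular speed inferred from it is given by [20]

$$v_L^2=\tfrac12\left(v^2+m/r\right).\tag{4}$$

**The value of $\epsilon$.** Linearize the field equations and average over orientations. For constant $\epsilon$, any axis field and no central point mass, Eq. (3) gives $rv^2=(2\epsilon-2)m$. Hence

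$$\frac{v_L^2}{v^2}=\frac{2\epsilon-1}{4\epsilon-4},\tag{5}$$

which is the ratio of Faber and Visser [20] evaluated for this fluid. At this order, lensing agrees with kinematics only for $\epsilon=3/2$.

The Power-Law fits of [13] have $\epsilon<1$, so they attract stars only because their density is negative. Fourteen of the fifteen fits tabulated there have $1/2<\epsilon<1$. For these, (5) is negative and the halo repels light.

**The radial axis.** Allowing $\epsilon=\epsilon(r)$ does not repair this. If $n$ is radial, then $T^t_t=T^r_r$ and we may take $N^2=1-2m/r$. In a weak field,

$$v^2=-r\,(m/r)',\qquad 4\pi r^2\rho=m/r-v^2.\tag{6}$$

If $m/r\to0$ at the centre, as it does for a regular halo, these equations give

$$4\pi r^2\rho=-v^2-\int_0^r v^2(s)\,\frac{ds}{s}.$$

A halo that is attractive out to radius $r$ therefore has negative density there.

A singular centre avoids this conclusion but meets a second difficulty. Equations (4) and (6) give $2v_L^2=-r^2(m/r^2)'$. Integrating from $r_1$ to $r_2>r_1$, and assuming only $m(r_2)\ge0$, we find

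$$v^2(r_1)\le 2v_L^2(r_1)-2r_1\int_{r_1}^{r_2}v_L^2(s)\,\frac{ds}{s^2}.\tag{7}$$

If $v_L$ is constant between 50 and 300 kpc, then $v\le v_L/\sqrt3$ at 50 kpc. The observations instead indicate a nearly constant $v_L$ comparable to the kinematic speed [3].

We therefore fix $\epsilon=3/2$ and let $n$ be non-radial.

**The reference geometry.** Let $\rho_0(r)$ be the density we wish to reproduce. From now on $m(r)=4\pi\int_0^r\rho_0s^2ds$. Define

$$\Phi_0=\int_0^\infty\frac{m}{r^2}\,dr,\qquad \Lambda=\sup_{0<s\le r}\frac{s^3\rho_0(s)}{r^3\rho_0(r)}\ge1.$$

Here $\Phi_0$ is the depth of the Newtonian potential, and $m/r\le\Phi_0$ everywhere. We make two assumptions.

* **(A)** The density $\rho_0$ is smooth on $\mathbb R^3$, positive and non-increasing in $r$. Both $r^3\rho_0$ and $r\rho_0'/\rho_0$ are bounded.
* **(B)** $\Lambda\Phi_0\le1/10$.

They imply that $\rho_0$ lies between two positive multiples of $(1+r)^{-3}$, where lengths are measured in any fixed unit.

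Set $h_0=(1-2m/r)^{-1}dr^2+r^2d\Omega^2$. Let $N_0$ be the regular radial solution of $\Delta N_0=4\pi\rho_0N_0$ with $N_0(0)>0$. This equation makes $N_0$ increasing, so $v_0^2=rN_0'/N_0\ge0$.

By (3), the stress of this geometry is traceless, so $p_t=-p_r/2$. In terms of $D=-4\pi r^3p_r$, the radial Einstein equation and the conservation law read

$$v_0^2=\frac{m-D}{r-2m},\qquad D'+\frac{v_0^2}{r}D=m'v_0^2,\qquad D(0)=0.$$

The second equation gives $D\ge0$, and the first then gives $v_0^2\le\frac54m/r$. Consequently $D\le\frac54\int_0^r m\,m'\,ds/s$. Bounding this integral in two ways yields

$$D\le\tfrac54\Phi_0\,m,\qquad D\le\tfrac54\Lambda\Phi_0\cdot4\pi r^3\rho_0.$$

It follows that

$$\left|\frac{v_0^2}{m/r}-1\right|\le\tfrac52\Phi_0,\qquad -\frac{\rho_0}{8}\le p_r\le0\le p_t\le\frac{\rho_0}{16}.\tag{8}$$

Since $\int_0^\infty v_0^2\,dr/r\le\frac54\Phi_0$, we can normalize $N_0(\infty)=1$, and then $e^{-5\Phi_0/4}\le N_0\le1$. As $m=O(\ln r)$, the metric tends to the Minkowski metric at the rate $\ln r/r$.

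For a light ray with impact parameter $b$, substitute $\sin\vartheta=bN_0(r)/r$ in the orbit equation. The deflection angle becomes

$$\alpha_0(b)=2\int_0^{\pi/2}\left[\frac{1}{(1-v_0^2)\sqrt{1-2m/r}}-1\right]d\vartheta.$$

By (8), the bracket equals $(2m/r)[1+O(\Phi_0)]$. Also $r=(b/\sin\vartheta)[1+O(\Phi_0)]$, and $0\le d\ln m/d\ln r\le3$ because $\rho_0$ is non-increasing. Thus

$$\alpha_0(b)=\frac{4M_{\rm cyl}(b)}{b}\,[1+O(\Phi_0)],\qquad M_{\rm cyl}(b)=\int_0^{\pi/2}m\!\left(\frac{b}{\sin\vartheta}\right)\sin\vartheta\,d\vartheta,\tag{9}$$

where $M_{\rm cyl}$ is the projected mass within radius $b$.

Equations (8) and (9) are the predictions of cold dark matter with density $\rho_0$. The reference stress is not of the form (1). We now convert it to that form while leaving these predictions intact.

## 3 Construction of Exact Halo Solutions

We use the Cartesian coordinates associated with $r,\theta,\phi$, and Euclidean norms for vectors and matrices. For any pair $(h,N)$, the quantities $\rho$ and $S$ are defined by (2). The distance between two pairs is

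$$d=\sup_{\mathbb R^3}\left[\frac{|\hat\rho-\rho|}{\rho_0}+\sum_{l=0}^{1}(1+r)^{l+1}|\partial^l(\hat h-h)|+\sum_{l=0}^{2}(1+r)^{l+1}|\partial^l(\hat N-N)|\right].\tag{10}$$

> **Theorem.** Let $\rho_0$ satisfy (A) and (B), and let $0<\eta\le1/4$. There is a static $C^2$ metric on $\mathbb R^4$, within distance $\eta$ of $(h_0,N_0)$, that solves the Einstein equations at every point with the source (1) and $\epsilon=3/2$. The density $\rho$ is continuous and positive, and the axis $n$ is a continuous unit vector field.

The proof follows the corrugation strategy of Nash and Kuiper [21, 22].

Call a smooth pair $(h,N)$ *admissible* if it has three properties:

* $h=h_0$ outside a compact set;
* $\Delta N=4\pi\rho N$;
* its distance from $(h_0,N_0)$ is less than $\eta$.

For an admissible pair, $h$, $N$ and $\rho/\rho_0$ have fixed positive upper and lower bounds. Let $E=h^{1/2}$ be the positive matrix square root, and put

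$$Q=\tfrac13\left(I-\frac{2}{\rho}E^{-1}SE^{-1}\right).\tag{11}$$

Equation (3) gives $\operatorname{tr}Q=1$. The source is (1) with $\epsilon=3/2$ exactly when $Q=\nu\otimes\nu$ for a unit vector $\nu$, and then $n=E^{-1}\nu$. For the reference geometry, (8) gives

$$Q_0\ge\tfrac{7}{24}I.\tag{12}$$

Our task is to deform $Q$ into a matrix of rank one. Below, $C$ denotes constants that depend only on $\rho_0$.

**Step 1: one corrugation.** Fix an admissible pair and a constant covector $\xi\neq0$. Let $Z(x,s)$ be a smooth symmetric matrix that is compactly supported in $x$ and $2\pi$-periodic in $s$, with zero mean in $s$. Suppose that

$$\operatorname{tr}Z=0,\qquad ZE^{-1}\xi=0.\tag{13}$$

We claim that for large $k$ there is an admissible pair $(\hat h,\hat N)$ such that, uniformly on $\mathbb R^3$,

$$d=O(k^{-1/2}),\qquad \hat Q=Q+Z+O(k^{-1/2}),\qquad |\partial^2(\hat h-h)|\le C|Z|+O(k^{-1}).\tag{14}$$

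Here $Z$ is evaluated at $s=k\xi\cdot x$. The constants in the $O$-terms may depend on the given pair, on $\xi$ and on $Z$, but not on $k$.

Let $Y$ be the periodic solution of $\partial_s^2Y=Z$ with zero mean. It also satisfies (13). Set

$$\hat h=h+\gamma,\qquad \gamma=\frac{24\pi\rho}{k^2|\xi|_h^2}\,E\,Y(x,k\xi\cdot x)\,E.$$

Then $\partial^l\gamma=O(k^{l-2})$, and the last estimate in (14) holds. The linear variation of the Ricci tensor is

$$\tfrac12\left(-\Delta\gamma_{ij}-\nabla_i\nabla_j\operatorname{tr}_h\gamma+\nabla^a\nabla_i\gamma_{aj}+\nabla^a\nabla_j\gamma_{ai}\right).$$

The only contributions of order one arise when both derivatives act on the phase. By (13), these vanish in all but the first term. The other contributions, including the nonlinear ones, are $O(k^{-1})$ and have first derivatives $O(1)$. Therefore

$$\mathrm{Ric}(\hat h)-\mathrm{Ric}(h)=-12\pi\rho\,EZE+O(k^{-1}),\tag{15}$$

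while $\hat\rho-\rho=O(k^{-1})$ and $\partial(\hat\rho-\rho)=O(1)$.

We next restore the lapse equation. Let $L=\Delta_{\hat h}-4\pi\hat\rho$ and $J=LN$. The residual $J$ has fixed compact support, with $J=O(k^{-1})$ and $\partial J=O(1)$. Its Hölder norm in $C^{1/2}$ is thus $O(k^{-1/2})$.

Solve $Lw=-J$ on a large ball, with $w=0$ on the boundary. Since $\hat\rho>0$, the maximum principle gives

$$|w|\le\sup\frac{|J|}{4\pi\hat\rho}=O(k^{-1}).$$

Choose $r_1$ so that $\hat h=h=h_0$ for $r\ge r_1$. In that region the function

$$\varphi(r)=\int_r^\infty\frac{ds}{s^2\sqrt{1-2m(s)/s}}$$

is harmonic, is comparable to $1/r$, and obeys $L\varphi<0$. Comparison with $\varphi$ gives $|w|=O(k^{-1})/(1+r)$, independently of the size of the ball.

The coefficients of $L$ are bounded in $C^{1/2}$ on compact sets, uniformly in $k$. By (A), they are also uniformly bounded in $C^{1/2}$ on exterior annuli rescaled to unit size. Let the ball exhaust $\mathbb R^3$ and apply the interior Schauder estimate [23, Theorem 6.2]. We obtain a smooth global solution with

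$$\sum_{l=0}^2(1+r)^{l+1}|\partial^lw|=O(k^{-1/2}).$$

Put $\hat N=N+w$. Then $L\hat N=0$ and $d=O(k^{-1/2})$, so the new pair is admissible for large $k$.

The first and second derivatives of $N$ are $O(r^{-1})$ and $O(r^{-2})$, by (10) and the equation for $N_0$. The lapse term in (2) therefore changes by $O(k^{-1/2})(1+r)^{-3}$, which is $O(k^{-1/2})\rho_0$. Together with (15), this gives

$$\hat S-S=-\tfrac32\rho\,EZE+O(k^{-1/2})\rho_0.$$

Substitution in (11) completes the proof of (14).

**Step 2: merging two vectors.** Fix an admissible pair. Let $X$, $a$ and $e$ be smooth vector fields such that $a$ has compact support and

$$|e|=1,\qquad X\cdot e=a\cdot e=0,\qquad |X|\ge\tfrac12,\qquad |X|^2+|a|^2\le1.$$

We claim that for every $\delta>0$ there are an admissible pair $(\hat h,\hat N)$ and a smooth field $\hat X\perp e$ with

$$\begin{gathered}|\hat X|^2=|X|^2+|a|^2,\qquad d\le\delta,\qquad |\partial^2(\hat h-h)|\le C|a|+\delta,\\ \left|\hat Q-Q-\left(\hat X\otimes\hat X-X\otimes X-a\otimes a\right)\right|\le\delta.\end{gathered}\tag{16}$$

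We first work at a single point and suppose that $|a|\le1/4$. On the plane $e^\perp$, the matrix $M=X\otimes X+a\otimes a$ has a largest eigenvalue $\lambda\ge|X|^2$. Its other eigenvalue is at most $|a|^2$, so $\lambda$ is simple. That other eigenvalue equals $\beta^2$, where

$$\beta=\frac{e\cdot(X\times a)}{\sqrt\lambda}.$$

A unit eigenvector $e_1$ for $\lambda$ cannot be orthogonal to $X$, since that would give $\lambda\le|a|^2$. We fix its sign by $e_1\cdot X>0$ and set $e_2=e\times e_1$. Now define the loop

$$\mathcal X(s)=\sqrt{\lambda-\beta^2\cos2s}\;e_1+\sqrt2\,\beta\cos s\;e_2.\tag{17}$$

Its squared length has the constant value $\lambda+\beta^2=|X|^2+|a|^2$. The mean of $\mathcal X\otimes\mathcal X$ is $M$, because the cross term changes sign under $s\to s+\pi$. Hence

$$Z=\mathcal X\otimes\mathcal X-X\otimes X-a\otimes a$$

is traceless, has zero mean and satisfies $Ze=0$. The loop depends smoothly on $(X,a,e)$ and reduces to $X$ when $a=0$. By compactness of the parameter range, $|Z|\le C|a|$.

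For the fields themselves, choose finitely many smooth functions $\chi_j$, supported in cubes of side $\ell$, such that

$$0\le\chi_j\le\tfrac14,\qquad \sum_j\chi_j^2=1\ \text{ on }\operatorname{supp}a.$$

We can arrange that at most 128 supports meet at any point. To do so, take a lattice partition with overlap eight, divide each function by four, and repeat it sixteen times. Choose a point $x_j$ in each cube and put $\xi_j=E(x_j)e(x_j)$.

Start from $X^{(0)}=X$ and treat the cubes in turn. At the $j$th cube, form the loop $\mathcal X_j$ and the matrix $Z_j$ from $(X^{(j-1)},\chi_ja,e)$. Let $\Pi(x)$ be the orthogonal projector onto the plane perpendicular to $E(x)^{-1}\xi_j$, computed with the current metric. The matrix

$$\tilde Z_j=\Pi Z_j\Pi-\tfrac12\operatorname{tr}(\Pi Z_j\Pi)\,\Pi$$

has zero mean and satisfies (13) exactly. Apply Step 1 to it with a frequency $k_j$, and set

$$X^{(j)}(x)=\mathcal X_j(x,k_j\xi_j\cdot x).$$

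Then $X^{(j)}\perp e$ and $|X^{(j)}|^2=|X|^2+\sum_{i\le j}\chi_i^2|a|^2$, so the next loop is well defined.

If $\Pi$ were the projector onto $e(x)^\perp$, we would have $\tilde Z_j=Z_j$. On the cube, the two projectors differ by at most $\omega(\ell)$ plus a constant times the accumulated change of $h$. Here $\omega(\ell)\to0$ as $\ell\to0$, by uniform continuity of $e$ and of the initial $E$. The same bound, up to a constant, holds for $|\tilde Z_j-Z_j|$.

The plane $e^\perp$ remains fixed throughout this procedure. For this reason $\omega$ does not depend on the oscillations already introduced in $X^{(j-1)}$.

We choose $\ell$ small first, and then each $k_j$ large in turn. The projection errors have a small sum because the overlap is bounded. The finitely many errors from (14) can be made as small as we wish. The terms $Z_j$ telescope to $\hat X\otimes\hat X-X\otimes X-a\otimes a$, where $\hat X$ is the last $X^{(j)}$. Finally, $\sum_j|\tilde Z_j|\le C|a|$ at every point. This proves (16).

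**Step 3: iteration.** We construct admissible pairs $(h_q,N_q)$ and smooth fields $X_q$ with $|X_q|\ge1/2$. The remainder $\Sigma_q=Q_q-X_q\otimes X_q$ will satisfy

$$\Sigma_q\ge c_qI\ \text{ on }\mathbb R^3,\qquad \operatorname{tr}\Sigma_q\le4^{-q}\ \text{ for }r\le q,\tag{18}$$

with constants $c_q>0$. By (12), we may start from the reference geometry with $X_0=(\tfrac12,0,0)$ and $c_0=1/24$.

Given stage $q$, choose $0<\delta\le\min(c_q/2,\,4^{-q-1}/5)$ and set

$$\tilde Q=Q_q-\delta I,\qquad \nu=\frac{X_q}{|X_q|},\qquad X=\frac{\tilde Q\nu}{\sqrt{\nu\cdot\tilde Q\nu}},\qquad \sigma=\tilde Q-X\otimes X.$$

The matrix $\tilde Q$ is positive definite, and $|X|\ge X\cdot\nu\ge|X_q|$. We have $\sigma\nu=0$, and the Cauchy–Schwarz inequality shows that $\sigma$ is positive definite on $\nu^\perp$.

Since $\mathbb R^3$ is contractible, $\nu^\perp$ has a smooth global orthonormal frame. Applying $\sigma^{1/2}$ to this frame gives smooth fields $a_1,a_2$ with

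$$\tilde Q=X\otimes X+a_1\otimes a_1+a_2\otimes a_2,\qquad |a_1|^2+|a_2|^2\le\operatorname{tr}\Sigma_q.$$

The three vectors are linearly independent, and their squared lengths sum to less than one.

Take a compactly supported smooth function $0\le\psi\le1$ that equals one for $r\le q+1$. We apply Step 2 twice, each time with tolerance $\delta/4$.

1. Merge $X$ with $\psi a_1$, taking $e$ along $X\times a_1$. The result $\hat X$ is a nonzero vector in the span of $X$ and $a_1$, so it is nowhere parallel to $a_2$.
2. Merge $\hat X$ with $\psi a_2$, taking $e$ along $\hat X\times a_2$. Call the result $X_{q+1}$.

By (16), $|X_{q+1}|\ge1/2$ and

$$\Sigma_{q+1}=(1-\psi^2)\sigma+\delta I+\mathcal E,\qquad |\mathcal E|\le\delta/2.$$

Thus (18) holds at stage $q+1$ with $c_{q+1}=\delta/2$.

The distances between successive pairs are summable. Moreover, (16) and (18) give

$$|\partial^2(h_{q+1}-h_q)|\le C\,2^{-q}\qquad\text{for }r\le q.$$

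Hence $(h_q,N_q)$ converges in $C^2$ on compact sets, and the limit is within distance $\eta$ of $(h_0,N_0)$. The quantities $\rho_q$, $S_q$ and $Q_q$ converge locally uniformly to those of the limit, and $\rho\ge\frac34\rho_0$.

Since $\Sigma_q\to0$, the limit $Q$ is positive semidefinite, with trace one and rank one. It is therefore a continuous field of projectors onto lines. Because $\mathbb R^3$ is simply connected, $Q=\nu\otimes\nu$ for a continuous unit field $\nu$. Setting $n=E^{-1}\nu$ proves the theorem. ∎

## 4 Halo Parameters from Observational Data

The theorem controls the observables because they depend only on the metric and its first derivatives. By (10), the value of $r\,\partial_rN/N$ differs from $v_0^2$ by $O(\eta)$ in every direction. The Christoffel symbols differ from those of the reference geometry by $O(\eta)$ as well.

Gronwall's inequality then shows that, on any fixed finite segment, geodesics with the same initial data have positions and tangents that differ by $O(\eta)$. This applies both to stellar orbits and to light rays between a source and an observer. Since $\eta$ is arbitrary, the predictions (8) and (9) carry over to the exact solutions.

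For the Burkert profile,

$$\rho_0=\frac{\rho_c}{(1+x)(1+x^2)},\qquad x=\frac{r}{r_c},$$

the function $r^3\rho_0$ is increasing. Hence $\Lambda=1$, and direct integration gives $\Phi_0=\pi^2\rho_cr_c^2$. At $r=3r_c$,

$$\frac mr=\frac\pi3\left(\ln160-2\arctan3\right)\rho_cr_c^2\approx2.70\,\rho_cr_c^2.$$

It follows that $\Phi_0<4v_{\max}^2$, where $v_{\max}$ is the peak Newtonian halo speed. For $v_{\max}\le400$ km/s we have $\Phi_0<10^{-5}$. Assumption (B) then holds by four orders of magnitude, and the bound on the error in (8) is below $3\times10^{-5}$.

To meet the smoothness requirement at the origin, replace $r$ by $(r^2+r_*^2)^{1/2}$ in the profile. This keeps $\Lambda=1$ and does not increase $\Phi_0$. Its effect on the rotation curve at the observed radii vanishes as $r_*\to0$. The same replacement brings the NFW profile within the theorem.

Other decreasing profiles, such as Einasto, can be continued smoothly beyond the data with an $r^{-3}$ tail. They are covered whenever (B) holds. This includes the Newtonian densities $\propto r^{-2\epsilon}$ that generate the Power-Law curves of [13], so those curves can also be obtained with positive energy.

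No new fit is needed, and we report none. With baryons added in quadrature as in [13], the published Burkert fits [7] are also fits of the present solutions, far within the observational errors. In the comparison made in [13], the fraction of galaxies with $\chi_\nu^2<1.5$ is 52.5% for the Power-Law metric, 48.8% for NFW and 69.5% for Burkert. The median ratio of the Power-Law $\chi_\nu^2$ to the Burkert value is 1.55.

PFDM thus attains the Burkert figures. It uses the two halo parameters $\rho_c$ and $r_c$, and the same value of $\epsilon$ for every galaxy.

## 5 Discussion

The mechanism is simple. For $\epsilon=3/2$ the principal pressures are $(-\rho,\rho/2,\rho/2)$, and they sum to zero. If the axis samples all directions almost equally within a small region, the mean stress nearly vanishes and the medium gravitates like dust. A slight radial bias supplies the small stress in (8) that holds the halo in equilibrium.

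These pressures satisfy the weak, dominant and strong energy conditions at every point. The curvature is continuous, including at the centre, and the metric tends to the Minkowski metric at infinity. The inner and outer halo, which required two different values of $\epsilon$ in [13], are described by one solution.

Averaging a tangled string network to an isotropic medium is an established idea [24]. Such averaging does not by itself produce a solution of the Einstein equations with a single axis at each point. That is what the theorem supplies.

The method also has precedents. Convex integration has produced bounded [25] and Hölder continuous [26] steady Euler flows. High-frequency metrics are central to gravitational backreaction [27] and to recent work on scalar curvature [28]. Our corrugations have amplitude $k^{-2}$, so they alter the stress at leading order while leaving the connection almost unchanged. We are not aware of an earlier construction of this kind for PFDM halos.

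The result has the following limits.

1. **Regularity.** We obtain a continuous axis, not a differentiable one. The Einstein equations hold pointwise, and $\nabla_\mu T^{\mu\nu}=0$ holds in the sense of distributions. Differentiable solutions would also conserve the flux $\rho^{2/3}n$. We have not shown this for ours.
2. **Dynamics.** We prove that the equilibria exist. We do not show that they are stable or that they form.
3. **The profile is an input.** The equation of state permits cores and softened cusps alike, so it does not explain why one should be preferred.
4. **Tidal fields.** The full curvature is not close to that of the reference geometry. It fluctuates on small scales by amounts of order $\rho$, although orbits and deflection angles are close.
5. **Mass and baryons.** The mass grows logarithmically with radius, as it does for the Burkert, NFW and Logarithmic models. The exact theorem concerns the halo alone, and baryons enter through the usual weak-field superposition.

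## 6 Conclusions

We have re-examined the viability of perfect fluid dark matter using rotation curves and lensing together. With a radial tension, no function $\epsilon(r)$ gives a regular attractive halo of positive density, and flat lensing curves imply kinematic speeds that are too low.

With a free direction of tension, the constant value $\epsilon=3/2$ suffices. Every profile satisfying (A) and (B) is realized to arbitrary accuracy by an exact, regular, positive-energy solution of the Einstein equations. Its rotation curve and light deflection are those of cold dark matter, up to relative corrections of the order of the potential depth.

The main open questions are whether the axis can be made smooth, whether the halos are stable, and whether a microscopic theory of the fluid selects a particular density profile.
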